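\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}

\begin{document}

\title[Flows and dual bases for virtual Yamada polynomials]{Flows and dual bases for the Yamada polynomials of virtual spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McPhail-Snyder and Miller used their $S$-polynomial to extend the Yamada polynomial to virtual spatial graphs, and they showed that a graph is non-classical whenever this extension differs from that of Fleming and Mellor.
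We give a short, self-contained proof, which includes the invariance of both extensions.
Both are weighted counts of nowhere-zero flows, and the weight of a crossing is an inner product of two vectors.
Sliding a strand past a vertex of any degree then amounts to summing over dual bases.
We also show that the criterion for pliable vertex isotopy, originally stated for cubic graphs, holds for all graphs.
\end{abstract}

\maketitle

\section{Introduction}

The Yamada polynomial \cite{Yamada} of a spatial graph is computed by resolving the crossings of a diagram and taking flow polynomials.
When the diagram is virtual, the resolutions need not be planar, and there is more than one way to evaluate them.
Fleming and Mellor \cite{FM} keep the flow polynomial and obtain an invariant $R^F$.
McPhail-Snyder and Miller \cite{MM} use the $S$-polynomial, which depends on the genus, and obtain an invariant $R^S$.
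They conclude that a virtual spatial graph with $R^F\neq R^S$ is not classical, and that if it is cubic, then it is not even pliable vertex isotopic to a classical graph \cite[Theorem~8.3]{MM}.
This extends a result of Miyazawa \cite{Miyazawa} on virtual links.

The work in this theorem is to show that $R^F$ and $R^S$ are invariants and that twisting changes them by the same factor.
In \cite{MM} these facts are carried over from \cite{Yamada,FM} by the principle that the $S$-polynomial is locally the flow polynomial, and the local relations for $S$ come from a functor to the Brauer category.
The classical invariance is itself proved by expanding the moves and simplifying the resulting graphs by contraction-deletion \cite{Yamada}; see also \cite[Section~5]{FK}.
Alternatively one can double the edges and insert Jones--Wenzl projectors, as Deng, Jin, and Kauffman \cite{DJK} do for a closely related virtual invariant.
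Counting loops in a doubled diagram computes $S$, so that method does not by itself treat $R^F$.

In this paper we prove the whole statement from the definitions, using two observations.
First, at $Q=p^2$ the $S$-polynomial counts nowhere-zero flows, each with a phase that depends only on its homology class.
A disk cannot affect the phase, so within a disk both polynomials count colorings of regions.
Second, the weight of a crossing whose corners are colored $\begin{smallmatrix}a&b\\c&d\end{smallmatrix}$ is
\[
  \ip{e_a+qe_c}{\,e_b+q^{-1}e_d},
\]
where the $e_a$ are the vertices of a regular simplex.
These vectors form dual bases, so the sum over the colors along a strand telescopes.

The proof treats both polynomials and all vertex degrees at once.
It uses no contraction-deletion, partial duality, diagram categories, or cabling.
It does not assume the invariance of the classical Yamada polynomial, which comes out as a special case.

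Several ingredients are borrowed.
The duality between flows and colorings is Tutte's \cite{Tutte}, and the relation between the crossing expansion and colorings of regions is developed by Fendley and Krushkal \cite{FK}.
Krushkal \cite{Krushkal} measures the genus of a subgraph by its intersection form, and our phase is the one physicists call discrete torsion \cite{Vafa}.
Arrays of vectors whose rows and columns are bases are familiar, in the unitary setting, as quantum Latin squares \cite{MV}.
The deduction of the third Reidemeister move from the others is Kauffman's argument \cite{Kauffman}.
We do not know an earlier source for the inner product formula or for the proof built on it.

\subsection{Overview}
Section~\ref{sec:definitions} recalls the definitions.
Section~\ref{sec:flows} reduces both polynomials to colorings in a disk, and Section~\ref{sec:relations} computes the required coloring sums.
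In Section~\ref{sec:main} we deduce the theorem of McPhail-Snyder and Miller (Theorem~\ref{thm:main}) and then remove its cubic hypothesis.

\section{Virtual spatial graphs and their polynomials}
\label{sec:definitions}

\subsection{Diagrams}
A \emph{diagram} is a generic immersion of a finite graph in the plane, with each double point marked as a classical or a virtual crossing.
A diagram with no virtual crossings is \emph{classical}.
A \emph{virtual spatial graph} is a diagram up to the \emph{equivalence} generated by planar isotopy and the following moves, numbered as in \cite{MM}:
\begin{itemize}
\item the virtual moves, or \emph{detours}, which redraw an arc having only virtual crossings as another such arc;
\item move I$'$, which cancels two curls of opposite sign, and the Reidemeister moves II and III;
\item move IV, which slides a strand over or under a vertex.
\end{itemize}
\emph{Pliable vertex isotopy} also allows move I, which adds or removes a curl, and move VI, which adds or removes a classical crossing of two consecutive edges next to their common vertex.
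(Move V, which turns a vertex over, is a composite of moves VI.)

Adding a handle to $S^2$ at each virtual crossing gives a closed oriented surface $\Sigma$ on which the diagram has only classical crossings.
Thus a \emph{virtual graph}, meaning a diagram with no classical crossings, is a graph $G$ embedded in $\Sigma$.
The \emph{ribbon surface} of a subgraph $H$ is its regular neighborhood in $\Sigma$, and it is determined by the cyclic orders of the edges at the vertices.
We write $g(H)$ for the total genus of this surface and $b_1(H)$ for the first Betti number of $H$.
A closed curve with no vertex is understood to carry one of degree $2$.

\subsection{The polynomials}
We use the normalizations of \cite{MM}.

\begin{definition}
The \emph{flow polynomial} and the \emph{$S$-polynomial} of a virtual graph $G$ are
\[
  F_G(Q)=\sum_{T\subseteq E(G)}(-1)^{|T|}Q^{b_1(G-T)},
  \qquad
  S_G(Q)=\sum_{T\subseteq E(G)}(-1)^{|T|}Q^{b_1(G-T)-g(G-T)}.
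\]
\end{definition}

Turn a classical crossing of a diagram $D$ so that the over-strand is horizontal, and name its corners $\begin{smallmatrix}a&b\\c&d\end{smallmatrix}$ as in Figure~\ref{fig:crossing}.
Let $D_{bc}$ be the smoothing that joins $b$ to $c$, let $D_{ad}$ be the other smoothing, and let $D_\bullet$ have a vertex in place of the crossing.

\begin{definition}
Let $X$ be $F$ or $S$.
The Laurent polynomial $R^X_D(q)$ is obtained by applying
\begin{equation}\label{eq:skein}
  R^X_D=q\,R^X_{D_{bc}}+q^{-1}R^X_{D_{ad}}-R^X_{D_\bullet}
\end{equation}
at every classical crossing and setting $R^X_G(q)=X_G(q+2+q^{-1})$ for each resulting virtual graph $G$.
\end{definition}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick]
  \draw (0,-1)--(0,1);
  \draw[over] (-1,0)--(1,0);
  \node at (-.5,.5) {$a$}; \node at (.5,.5) {$b$};
  \node at (-.5,-.5) {$c$}; \node at (.5,-.5) {$d$};
  \begin{scope}[xshift=4cm]
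    \draw (0,-1)--(0,.6) arc (180:-90:.6);
    \draw[over] (-1,0)--(.6,0);
    \node at (-.5,.5) {$a$}; \node at (.6,.6) {$b$};
    \node at (-.5,-.5) {$c$}; \node at (.5,-.5) {$a$};
  \end{scope}
  \begin{scope}[xshift=8cm]
    \draw (0,-1)--(0,.6) arc (180:-90:.6);
    \draw[over] (-1,0)--(.6,0);
    \draw (1.024,1.024)--(1.45,1.45);
    \fill (1.024,1.024) circle (2pt);
    \node at (-.5,.5) {$a$}; \node at (.6,.6) {$b$};
    \node at (-.5,-.5) {$c$}; \node at (.5,-.5) {$d$};
  \end{scope}
\end{tikzpicture}
\caption{A crossing, a negative curl, and a twisted trivalent vertex.}
\label{fig:crossing}
\end{figure}

\section{Flows and colorings}
\label{sec:flows}

In this section and the next, fix a prime $p$, put $A=\F_p^2$ and $Q=p^2$, and let $q$ be a complex number with
\[
  q+2+q^{-1}=Q.
\]
As $p$ varies we get infinitely many values of $q$, so it suffices to check identities between Laurent polynomials at these values.
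We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

\subsection{Counting flows}
A \emph{flow} on $G\subset\Sigma$ is a $1$-cycle of $G$ with coefficients in $A$, or equivalently a pair $\varphi=(\alpha,\beta)$ of cycles with coefficients in $\F_p$.
With $\alpha\cdot\beta$ the intersection number in $\Sigma$, define
\[
  \omega_F(\varphi)=1,\qquad \omega_S(\varphi)=e^{2\pi i(\alpha\cdot\beta)/p}.
\]
Both weights depend only on the class of $\varphi$ in $H_1(\Sigma;A)$.

\begin{lemma}\label{lem:flows}
For $X=F,S$ we have $X_G(Q)=\sum_\varphi\omega_X(\varphi)$, summed over the nowhere-zero flows on $G$.
\end{lemma}
\begin{proof}
By inclusion-exclusion, it suffices to show that the sum over \emph{all} flows on $H=G-T$ is $Q^{b_1(H)}$ for $X=F$ and $Q^{b_1(H)-g(H)}$ for $X=S$.
The first is the number of flows.
For the second, the sum over $\beta$ is $p^{b_1(H)}$ if $\alpha$ lies in the radical of the intersection form on $H_1(H;\F_p)$, and it is zero otherwise.
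This is the intersection form of the ribbon surface of $H$, so it has rank $2g(H)$.
The total is therefore $p^{b_1(H)-2g(H)}p^{b_1(H)}=Q^{b_1(H)-g(H)}$.
\end{proof}

\subsection{Colorings of tangles}
A \emph{tangle} $t$ is the part of a diagram in a disk $B$ that contains no virtual crossings and whose boundary meets the diagram generically.
A \emph{coloring} of $t$ assigns elements of $A$ to the regions into which $t$ cuts $B$, with different colors on the two sides of every segment of an edge.
Likewise, a \emph{boundary coloring} $\kappa$ assigns elements of $A$ to the arcs of $\partial B-t$, with different colors on the two sides of every endpoint of $t$.
Define
\[
  Z_t(\kappa)=\sum_{\substack{\text{colorings of $t$}\\ \text{extending }\kappa}}\ \prod_{\text{crossings}}\bigl(q[b=c]+q^{-1}[a=d]-1\bigr),
\]
where $a,b,c,d$ now stand for the colors at the four corners.
The colorings of $t_\bullet$ are those of $t$, and the colorings of $t_{bc}$ and $t_{ad}$ are those of $t$ with $b=c$ and $a=d$, respectively.
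Hence $Z$ also satisfies \eqref{eq:skein}.

\begin{lemma}\label{lem:local}
Suppose that $D$ and $D'$ agree outside $B$ and meet $B$ in tangles $t$ and $t'$.
If $Z_t=\lambda Z_{t'}$, then $R^X_D(q)=\lambda R^X_{D'}(q)$ for both $X=F$ and $X=S$.
\end{lemma}
\begin{proof}
We write $R^X_D(q)$ as a linear combination of the numbers $Z_t(\kappa)$ with coefficients independent of $t$.
Since $R^X$ and $Z$ both satisfy \eqref{eq:skein}, we may assume for this purpose that $D$ has no classical crossings.

Let $\psi$ be a nowhere-zero $1$-chain on the part of $D$ outside $B$, with boundary supported on $\partial B$.
Its net flux into $B$ is zero, so we can choose a boundary coloring $\kappa_\psi$ whose jumps are the values of $\psi$ at the endpoints.
Give each oriented edge of $t$ the color on its left minus the color on its right.
This is a bijection from colorings extending $\kappa_\psi$ to nowhere-zero flows extending $\psi$: to invert it, add up the flow across a path from $\partial B$ to a given region, which is well defined because $B$ is simply connected.

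Any two extensions of $\psi$, even over different tangles, differ by a cycle in $B$.
They are therefore homologous in $\Sigma$ and have the same weight $\omega_X(\psi)$.
By Lemma~\ref{lem:flows},
\[
  R^X_D(q)=\sum_\psi\omega_X(\psi)\,Z_t(\kappa_\psi).\qedhere
\]
\end{proof}

\section{Local relations}
\label{sec:relations}

\subsection{Dual bases}
Let $V\subset\C^A$ be the $(Q-1)$-dimensional space of vectors with coordinate sum zero, with the standard bilinear form.
Let $e_a\in V$ be the $a$th standard basis vector minus $Q^{-1}(1,\dots,1)$, so that $\ip{e_a}{e_b}=[a=b]-Q^{-1}$.
For $a\neq c$, put
\[
  u_{ac}=e_a+qe_c,\qquad v_{ac}=e_a+q^{-1}e_c.
\]
Since $(1+q)(1+q^{-1})=Q$, for $a\neq c$ and $b\neq d$ we have
\begin{equation}\label{eq:gram}
  \ip{u_{ac}}{v_{bd}}=[a=b]+[c=d]+q[b=c]+q^{-1}[a=d]-1.
\end{equation}
If $a\neq b$ and $c\neq d$, this is the weight of a crossing.
In the remaining cases it reads
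\begin{equation}\label{eq:dual}
  \ip{u_{ac}}{v_{bc}}=[a=b],\qquad \ip{u_{ac}}{v_{ad}}=[c=d].
\end{equation}
So for each color $m$, the families $(u_{xm})_{x\neq m}$ and $(v_{xm})_{x\neq m}$ of $Q-1$ vectors are dual bases of $V$, as are $(u_{mx})_{x\neq m}$ and $(v_{mx})_{x\neq m}$.
Consequently, for all $y,z\in V$,
\begin{equation}\label{eq:complete}
  \sum_{x\neq m}\ip{y}{v_{xm}}\ip{u_{xm}}{z}=\ip{y}{z}=\sum_{x\neq m}\ip{y}{v_{mx}}\ip{u_{mx}}{z}.
\end{equation}

\subsection{Sliding and twisting}
Switching all the crossings of a tangle replaces $q$ by $q^{-1}$ in $Z$, and this does not change $Q$.
It is therefore enough to compute one of each pair of mirror images.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,scale=1.15,every node/.style={font=\small}]
  \foreach \s in {-2,0,2} {\draw (0,.9)--(\s,-1.5);}
  \foreach \s in {-1.2,1.2} {\draw (0,.9)--(\s,1.5);}
  \fill (0,.9) circle (1.8pt);
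  \draw[over] (-2.5,0)--(2.5,0);
  \draw[gray,thin] (-2.5,-1.5) rectangle (2.5,1.5);
  \node at (-1.7,.7) {$a_0$}; \node at (0,1.28) {$a_1$}; \node at (1.7,.7) {$a_2$};
  \node at (-.25,.22) {$x_1$}; \node at (.25,.22) {$x_2$};
  \node at (-2,-.7) {$c_0$}; \node at (-.65,-.9) {$c_1$};
  \node at (.65,-.9) {$c_2$}; \node at (2,-.7) {$c_3$};
  \node at (3.1,0) {$\sim$};
  \begin{scope}[xshift=6.2cm]
    \foreach \s in {-2,0,2} {\draw (0,-.9)--(\s,-1.5);}
    \foreach \s in {-1.2,1.2} {\draw (0,-.9)--(\s,1.5);}
    \fill (0,-.9) circle (1.8pt);
    \draw[over] (-2.5,0)--(2.5,0);
    \draw[gray,thin] (-2.5,-1.5) rectangle (2.5,1.5);
    \node at (-1.7,.7) {$a_0$}; \node at (0,.9) {$a_1$}; \node at (1.7,.7) {$a_2$};
    \node at (0,-.25) {$x_1$};
    \node at (-2,-.7) {$c_0$}; \node at (-.4,-1.3) {$c_1$};
    \node at (.4,-1.3) {$c_2$}; \node at (2,-.7) {$c_3$};
  \end{scope}
\end{tikzpicture}
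\caption{Move IV with $k=3$ and $\ell=2$. Only the colors $x_i$ are summed over.}
\label{fig:slide}
\end{figure}

\begin{lemma}\label{lem:slide}
The two sides of move IV have the same $Z$.
\end{lemma}
\begin{proof}
Let the vertex have $k\geq0$ edges going down and $\ell\geq0$ edges going up, and let a horizontal strand pass over either the former or the latter, as in Figure~\ref{fig:slide}.
From left to right, let the boundary colors be $a_0,\dots,a_\ell$ above the strand and $c_0,\dots,c_k$ below it.
We claim that in both positions
\[
  Z=\ip{u_{a_0c_0}}{v_{a_\ell c_k}}.
\]

Suppose that the strand crosses the lower edges.
If $k=0$, then $Z=[a_0=a_\ell]$, and the claim is \eqref{eq:dual}.
Otherwise, let $x_0=a_0,x_1,\dots,x_k=a_\ell$ be the colors just above the strand.
By \eqref{eq:gram},
\[
  Z=\sum_{x_1\neq c_1}\cdots\sum_{x_{k-1}\neq c_{k-1}}\ \prod_{i=1}^k\ip{u_{x_{i-1}c_{i-1}}}{v_{x_ic_i}}.
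\]
We have dropped the conditions $x_{i-1}\neq x_i$, since by \eqref{eq:dual} the $i$th factor vanishes when $x_{i-1}=x_i$.
Summing over each $x_i$ in turn with the first equality of \eqref{eq:complete} gives the claim.

If the strand crosses the upper edges, the factors are $\ip{u_{a_{i-1}x_{i-1}}}{v_{a_ix_i}}$ with $x_0=c_0$ and $x_\ell=c_k$, and the same argument applies with the second equality of \eqref{eq:complete}.
\end{proof}

\begin{lemma}\label{lem:twist}
Adding a curl of sign $\pm$ to an arc multiplies $Z$ by $q^{\pm2}$.
Adding a twist to a trivalent vertex multiplies $Z$ by $-q$ or $-q^{-1}$, according to the type of the crossing.
\end{lemma}
\begin{proof}
An arc and an untwisted vertex both have $Z=1$.
For the curl and the twist in Figure~\ref{fig:crossing}, only $b$ is summed over, and the respective sums are
\begin{gather*}
  \sum_{b\neq a}\bigl(q[b=c]+q^{-1}-1\bigr)=q+(Q-1)(q^{-1}-1)=q^{-2},\\
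  \sum_{b\neq a,d}\bigl(q[b=c]-1\bigr)=q-(Q-2)=-q^{-1}.\qedhere
\end{gather*}
\end{proof}

\section{Non-classicality}
\label{sec:main}

From now on $q$ is an indeterminate again.

\begin{theorem}[McPhail-Snyder and Miller]\label{thm:main}
The polynomials $R^F$ and $R^S$ are invariants of virtual spatial graphs, and both restrict to the Yamada polynomial on classical diagrams.
If $R^F_D\neq R^S_D$, then no classical diagram is equivalent to $D$.
If moreover $D$ is cubic, then no classical diagram is pliable vertex isotopic to $D$.
\end{theorem}
\begin{proof}
A detour changes neither the resolutions of a diagram as graphs nor their cyclic orders, so it preserves $R^F$ and $R^S$.
Move IV preserves them by Lemmas~\ref{lem:local} and~\ref{lem:slide}.
Vertices of degree $2$ have no effect on $Z$, so move II is the case $(k,\ell)=(2,0)$ of move IV.
In move III the top strand slides over a crossing of the other two.
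After that crossing is expanded by \eqref{eq:skein}, the three pairs of terms are related by a planar isotopy, two moves II, and a move IV.
By Lemmas~\ref{lem:local} and~\ref{lem:twist}, move I$'$ preserves both polynomials, while move I and the trivalent move VI multiply both by the same power of $-q$.

For a classical diagram, every subgraph of every resolution has genus zero.
Hence $R^S=R^F$, and this is by definition the Yamada polynomial.
All of the moves just considered preserve the equality $R^S=R^F$, which proves the last two assertions.
\end{proof}

\begin{example}
Let $G$ be the theta graph cellularly embedded in the torus.
A flow has values $x,y,-x-y$ on the three edges, and $\alpha\cdot\beta=\pm\det(x,y)$.
For each $x\neq0$ the phases sum to zero over all $y\in A$, and the two excluded values $y=0$ and $y=-x$ have phase $1$.
Thus $S_G=-2(Q-1)$ and $F_G=(Q-1)(Q-2)$, in agreement with \cite{MM}, and $G$ is not classical.
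\end{example}

At a vertex of higher degree, move VI need not multiply the polynomials by a scalar.
The criterion holds nonetheless, because twists can be postponed.

\begin{corollary}
Let $D$ be a diagram with vertices of arbitrary degree.
If $R^F_D\neq R^S_D$, then no classical diagram is pliable vertex isotopic to $D$.
\end{corollary}
\begin{proof}
Let $\mathcal{C}$ be the set of diagrams that can be made classical by equivalence and move I.
We have shown that $R^F=R^S$ on $\mathcal{C}$, so it suffices to prove that $\mathcal{C}$ is closed under move VI.
A twist can be removed by adding the opposite twist and applying move II, so we need only consider adding one.

Take a diagram in $\mathcal{C}$ and a sequence of moves that makes it classical.
Add the twist within a small disk about a vertex, and carry this disk along with the vertex throughout the sequence.
The only moves affected are those that take a strand across the vertex.
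A detour is still a detour.
A move IV now slides a strand over or under both the vertex and the new crossing, which is a composite of moves II, III, and IV.
The final diagram has no virtual crossings, so the twisted diagram lies in $\mathcal{C}$.
\end{proof}

\end{document}
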